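\documentclass[reqno,10pt]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\vb}{v_{\mathbf{b}}}
\newcommand{\tf}{t_{\mathbf{f}}}

\begin{document}

\title[A short proof of exponential mixing under gravity]{A short proof of exponential mixing for Vlasov equations with Gravity and a diffusive Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


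\begin{abstract}
Jin and Kim proved that a collisionless gas under gravity, above a horizontally periodic wall with non-isothermal diffusive reflection, has a unique steady state of given mass, and that the moments of a fluctuation decay exponentially in $L^\infty$, with or without a vertical magnetic field. We give a short, self-contained proof that involves only one flight between two wall collisions. The outgoing flux solves a renewal equation, and subtracting a small multiple of the conservation of mass turns this equation into a strict contraction in a weighted supremum norm. Stochastic cycles, decay in $L^1$ and continuity of the flux are not needed. The argument also gives pointwise decay of the fluctuation itself, and allows a wall temperature that is only measurable.
\end{abstract}

\maketitle

\bigskip
\begin{center}
\textsc{Introduction}
\end{center}
\smallskip

A gas of non-interacting particles can relax only through its contact with a wall, and gravity brings every particle back to the wall quickly. We study this effect in $\Om=\mathbb{T}^2\times(0,\infty)$, where $\mathbb{T}^2=\R^2/\Z^2$. The density of particles obeys the Vlasov equation
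\begin{equation}\label{vlasov}
\p_tF+v\cdot\nabla_xF+(v\times B-\nabla\Phi)\cdot\nabla_vF=0\quad\text{in }\R_+\times\Om\times\R^3,
\qquad \Phi(x)=gx_3+\phi(x),\quad g>0 .
\end{equation}
Let $\gamma_-=\p\Om\times\{v_3>0\}$ and $\gamma_+=\p\Om\times\{v_3<0\}$. The wall re-emits whatever it receives by \textit{diffusive reflection}:
\begin{equation}\label{bc}
F(t,x,v)=\mu_\Theta(x,v)\int_{u_3<0}F(t,x,u)|u_3|\dd u\quad\text{on }\gamma_-,
\qquad
\mu_\Theta(x,v)=\frac{1}{2\pi\Theta(x)^2}\,e^{-\frac{|v|^2}{2\Theta(x)}} .
\end{equation}
The integral in \eqref{bc} is the \textit{outgoing flux} of $F$. The wall temperature $\Theta$ is any Borel function with
\begin{equation}\label{temp}
0<a\le\Theta(x)\le b<\infty\quad\text{for all }x\in\p\Om .
\end{equation}

\bigskip

\noindent\textbf{Main Theorem. }We treat the two fields considered by Jin and Kim \cite{JK}. The first is a perturbation of gravity: for some $\varrho_1>0$,
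\begin{equation}\label{grav}
B=0,\qquad \phi|_{x_3=0}=0,\qquad \|\nabla\phi\|_{L^\infty(\Om)}\le \frac g2,\qquad
\|e^{\varrho_1x_3}\nabla^2\phi\|_{L^\infty(\Om)}\le\varrho_2\le\frac{g\varrho_1}{5}.
\end{equation}
The second adds a vertical magnetic field to pure gravity:
\begin{equation}\label{mag}
B=(0,0,B_3)\ \text{ with a constant } B_3\neq0,\qquad \phi\equiv0 .
\end{equation}
Without gravity, slow particles limit the relaxation to an algebraic rate; see \cite{AG,Be,BF,JK1}. A diffusive wall under constant gravity was studied by Liu and Yu \cite{LY}, and a logarithmic potential in \cite{JK2}. For \eqref{grav} and \eqref{mag}, the steady state and its exponential stability were obtained in \cite{JK}, which contains the only earlier proof known to us. Our aim is to prove these results in a few pages. We write
\[
E(x,v)=\frac{|v|^2}{2}+\Phi(x).
\]
Solutions are the usual integrable weak solutions; see Definition \ref{def:sol}.

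\begin{theorem}\label{thm:steady}
Assume \eqref{temp} and either \eqref{grav} or \eqref{mag}. For each $\mathfrak m>0$, the problem \eqref{vlasov}--\eqref{bc} has exactly one stationary solution $F_s$ with $\iint_{\Om\times\R^3}F_s\dd x\dd v=\mathfrak m$. It satisfies
\begin{equation}\label{est:steady}
\mathfrak m\,e^{-E/a}\lesssim F_s\lesssim\mathfrak m\,e^{-E/b}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:decay}
Under the same assumptions there is $\Lambda>0$, depending only on $a,b,g,B_3$, with the following property. Let $0<\theta'\le\frac1{2b}$ and $F_0=F_s+f_0$, where
\[
\iint_{\Om\times\R^3}f_0\dd x\dd v=0,\qquad A:=\|e^{2\theta'E}f_0\|_{L^\infty_{x,v}}<\infty .
\]
Then \eqref{vlasov}--\eqref{bc} has a unique global solution $F=F_s+f$ with datum $F_0$, and $F\ge0$ if $F_0\ge0$. For all $t\ge0$,
\begin{equation}\label{est:bounded}
\iint_{\Om\times\R^3}f(t)\dd x\dd v=0,\qquad \|e^{2\theta'E}f(t)\|_{L^\infty_{x,v}}\lesssim_{\theta'}A,
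\end{equation}
and, for $0\le\theta<\theta'$,
\begin{equation}\label{est:decay}
\|e^{2\theta E}f(t)\|_{L^\infty_{x,v}}+\sup_{x\in\bar\Om}\int_{\R^3}e^{2\theta E}|f(t,x,v)|\dd v\lesssim_{\theta,\theta'}A\,e^{-\Lambda t}.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{JK}. There $\Theta$ is continuous, $B_3\ge1$ and $\theta'<\frac1{2b}$; the bound on $F_s$ is $\mathfrak m e^{-E/2b}$; and only the second term of \eqref{est:decay} is estimated. The additional weighted $L^1$ hypothesis of \cite{JK} follows from $A<\infty$, and the conclusion $F\ge0$ there presupposes $F_0\ge0$. The condition $\varrho_2\le g\varrho_1/5$ is an explicit form of their condition $\varrho_2\ll1$. (The threshold has to involve $g$, because a change of the time unit multiplies $g$ and $\varrho_2$ by the same factor.) Finally, the rate in \cite{JK} is $-T_0^{-1}\ln\mathfrak R$, where $T_0$ is a sufficiently large time step and $\frac12\le\mathfrak R<1$. It is therefore below our $\Lambda$ for large $T_0$. We do not claim that $\Lambda$ is sharp.
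\end{remark}

\medskip

\noindent\textbf{Difficulties and Ideas. }The proof in \cite{JK} follows a particle through a number of bounces proportional to $t$. It builds $F_s$ by three successive limits and an $L^1$--$L^\infty$ estimate along these stochastic cycles. It then proves decay in $L^1$ from a Doeblin-type bound and a weighted energy estimate. Last, it returns to $L^\infty$ by another expansion in cycles, which it controls by showing that the stationary flux is continuous. We replace these steps by two identities, each involving one flight.

Let $j(t,x)$ be the outgoing flux of $f$. A particle that reaches $x$ at time $t$ either has not met the wall before, or left some wall point $y$ at some time $t-s$. Under gravity the first kind is exponentially rare, so
\begin{equation}\label{intro1}
j(t,x)=\int_0^t\!\!\int_{\p\Om}k(x,s,y)\,j(t-s,y)\dd y\dd s+O(e^{-\Lambda t})
\end{equation}
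with a kernel $k\ge0$. The stationary flux $\J$ satisfies $\J=\iint k\J$, so this equation alone gives no decay. Now count the particles that are in the air at time $t$ in the same way. Since $f$ has zero mass,
\begin{equation}\label{intro2}
0=\int_0^t\!\!\int_{\p\Om}S(s,y)\,j(t-s,y)\dd y\dd s+O(e^{-\Lambda t}),
\end{equation}
where $S(s,y)$ is the probability that a flight from $y$ lasts longer than $s$. Subtracting $\e$ times \eqref{intro2} from \eqref{intro1} replaces $k$ by $k-\e S$. The inequality $k\ge\e S$ fails for very short flights, and near multiples of the cyclotron period. But it holds on a set of flight times that carries three quarters of the stationary mass, and this is enough to give
\[
\int_0^\infty\!\!\int_{\p\Om}e^{\Lambda s}\,|k(x,s,y)-\e S(s,y)|\,\J(y)\dd y\dd s\le(1-\eta)\,\J(x)\qquad\text{for some }\eta>0 .
\]
Decay of $j$ in the supremum norm follows at once. The flux $\J$ itself is a geometric series. The two fields are treated separately only in Proposition \ref{prop:map}.

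Several ingredients come from earlier work. From \cite{JK} we take the use of the flight time and the departure point as variables, the removal of resonant flight times, and the idea that two-sided bounds on $\J$ compensate for $k$ not being a probability kernel. A renewal equation for the wall flux was used by Aoki and Golse \cite{AG} in spherical symmetry. Subtracting a conservation law from a birth kernel is a known device for the scalar renewal equation of population dynamics; see \cite[Chapter 3]{Pe} and \cite{MPR,GP}. Our construction of $\J$ is Doeblin's classical argument (see \cite{CM}), and \eqref{contraction} is a Lyapunov-type inequality for two-point problems (see \cite[Chapter XI]{Ha}). The contribution of this paper is to apply the subtraction to the space-dependent flux equation, directly in the supremum norm with weight $\J$. No result of these papers is used without proof.

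\medskip

\noindent\textbf{Notations. }We write $P\lesssim Q$ if $P\le CQ$, where $C$ depends only on $a,b,g,B_3$ and on any parameters shown as subscripts. The wall $\p\Om$ has area $1$, and $\mathrm{d}\gamma=|v_3|\dd v\dd x$ on $\gamma_\pm$.

\tableofcontents

\section{Background}

\subsection{Characteristics and basic properties}

Extend $\phi$ to $x_3<0$ as an odd function of $x_3$. Since $\phi$ vanishes on the wall, $\nabla\Phi$ is then globally Lipschitz, and still $|\nabla\phi|\le g/2$. The divergence-free field $\Xi=(v,\,v\times B-\nabla\Phi)$ thus has a global Lipschitz flow $Z_\tau=(X_\tau,V_\tau)$. This flow conserves $E$, and in $\bar\Om$ we have $\Phi\ge gx_3/2$.

For both fields the vertical acceleration lies between $-3g/2$ and $-g/2$. Hence a trajectory that meets $\Om$ stays there for one bounded time interval and never returns. We call this piece a \textit{flight}. For a point $z=(x,v)$ of a flight, endpoints included, let $\tb(z)$ be the time elapsed since the flight began, let $\tf(z)$ be the time remaining, and put $(\xb,\vb)=Z_{-\tb}(z)\in\gamma_-$. At wall points with $v_3=0$ we set $\tb=\tf=0$.

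Comparing the height with parabolas gives, on a flight of duration $s=\tb+\tf$,
\begin{equation}\label{parabola}
x_3\ge\frac g4\,\tb\tf\ \text{ at every point},\qquad \frac g4\,s\le|v_3|\le\frac{3g}{4}\,s\ \text{ at both endpoints}.
\end{equation}
Since $|\vb|^2=2E$, we obtain
\begin{equation}\label{basic}
\tb+\tf\le\frac4g\sqrt{2E},\qquad
\frac{1}{2\pi b^2}\,e^{-E/a}\le\mu_\Theta(\xb,\vb)\le\frac{1}{2\pi a^2}\,e^{-E/b}.
\end{equation}

The next formulas are classical consequences of Liouville's theorem.

\begin{lemma}\label{lem:cov}
For Borel functions $\psi,\chi\ge0$,
\begin{gather}
\iint_{\Om\times\R^3}\psi\dd x\dd v=\int_{\gamma_-}\int_0^{\tf}\psi(Z_\tau z)\dd\tau\dd\gamma=\int_{\gamma_+}\int_0^{\tb}\psi(Z_{-\tau}z)\dd\tau\dd\gamma,\label{cov1}\\
\int_{\gamma_+}\chi(\xb,\vb)\dd\gamma=\int_{\gamma_-}\chi\dd\gamma .\label{cov2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{cov1} for $\psi\in C^1_c(\Om\times\R^3)$, extended by zero. On $\bar\Om\times\R^3$ put $u(z)=\int_0^\infty\psi(Z_\tau z)\dd\tau$. By \eqref{basic} and the conservation of $E$, only a bounded range of $\tau$ contributes, and $u$ is Lipschitz with compact support. It vanishes on $\gamma_+$, and $\operatorname{div}(u\,\Xi)=-\psi$. The divergence theorem gives the first equality, and the reversed flow gives the second. For \eqref{cov2}, take $\psi=\chi(\xb,\vb)/(\tb+\tf)$, which is constant on each flight.
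\end{proof}

For $s>0$ and $y\in\p\Om$ define
\[
S(s,y)=\int_{v_3>0}\one_{\tf(y,v)>s}\,\mu_\Theta(y,v)\,v_3\dd v .
\]
We have $\int_{v_3>h}\mu_\Theta\,v_3\dd v=e^{-h^2/2\Theta}$ for $h\ge0$, so \eqref{parabola} gives
\begin{equation}\label{Sbound}
e^{-g^2s^2/a}\le S(s,y)\le e^{-g^2s^2/32b}\le1 .
\end{equation}
By \eqref{cov1}, for every Borel function $u$ that is nonnegative or bounded,
\begin{equation}\label{Sformula}
\iint_{\Om\times\R^3}\mu_\Theta(\xb,\vb)\,u(\tb,\xb)\dd x\dd v=\int_0^\infty\!\!\int_{\p\Om}S(s,y)\,u(s,y)\dd y\dd s .
\end{equation}

In the volume-preserving, locally bi-Lipschitz coordinates $(t,z)\mapsto(t,Z_tz)$, equation \eqref{vlasov} reads $\p_tF=0$. Up to a null set, its distributional solutions are therefore the functions that are constant along characteristics, and these constants are their traces.

\begin{definition}\label{def:sol}
A solution of \eqref{vlasov}--\eqref{bc} is a Borel function $F$ on $[0,\infty)\times\bar\Om\times\R^3$, with $F(t)\in L^1(\Om\times\R^3)$ for each $t$, which is constant along almost every flight and satisfies \eqref{bc} almost everywhere, the integral converging absolutely. Solutions that agree almost everywhere are identified.
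\end{definition}

\begin{lemma}\label{lem:mass}
Every solution satisfies $\iint F(t)=\iint F(0)$ and $\|F(t)\|_{L^1}\le\|F(0)\|_{L^1}$. In particular, it is determined by $F(0)$, and it is nonnegative if $F(0)$ is.
\end{lemma}

\begin{proof}
Let $j$ be the outgoing flux of $F$. Where $\tb<t$ we have $F(t)=\mu_\Theta(\xb,\vb)j(t-\tb,\xb)$. Since $F(t)\in L^1$, \eqref{Sformula} and \eqref{Sbound} show that $j$ is integrable on $(0,t)\times\p\Om$.

Let $h$ be the positive or the negative part of $F$. Label each flight by its starting time $\sigma\in\R$ and its starting point $z\in\gamma_-$, and let $H(\sigma,z)$ be the value of $h$ on it. Then
\begin{equation}\label{green}
\iint_{\Om\times\R^3}h(t)+\int_0^t\!\!\int_{\gamma_+}h=\iint_{\Om\times\R^3}h(0)+\int_0^t\!\!\int_{\gamma_-}h .
\end{equation}
Indeed, by Lemma \ref{lem:cov} the four terms are the integrals of $H\dd\sigma\dd\gamma$ over
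\[
\{\sigma<t<\sigma+\tf\},\qquad\{0<\sigma+\tf<t\},\qquad\{\sigma<0<\sigma+\tf\},\qquad\{0<\sigma<t\},
\]
so each side is the integral over $\{\sigma<t,\ \sigma+\tf>0\}$. The right side is finite. By \eqref{bc},
\[
\int_{\gamma_-}F=\int_{\p\Om}j=\int_{\gamma_+}F,\qquad \int_{\gamma_-}|F|=\int_{\p\Om}|j|\le\int_{\gamma_+}|F| .
\]
Subtracting and adding the two instances of \eqref{green} gives the first two claims. Uniqueness follows by linearity. If $F(0)\ge0$, then $\|F(t)\|_{L^1}\le\iint F(t)$, so $F(t)\ge0$.
\end{proof}

We need one geometric fact: a flight is determined, in a Lipschitz way, by its duration and its endpoints. Let $\mathcal T=(0,\infty)$ in case \eqref{grav} and $\mathcal T=(0,\infty)\setminus\frac{2\pi}{B_3}\Z$ in case \eqref{mag}. The set
\[
\mathcal U=\{v\in\R^3:\ -2v_3/g\in\mathcal T\}
\]
is open and has full measure in $\{v_3<0\}$. For $x\in\p\Om$ and $v\in\mathcal U$, lift the flight ending at $(x,v)$ to $\R^2\times[0,\infty)$, and put
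\[
\Psi_x(v)=(\tb,\ \xb-x)\in(0,\infty)\times\R^2 .
\]

\begin{proposition}\label{prop:map}
The map $\Psi_x$ is a bijection from $\mathcal U$ onto $\mathcal T\times\R^2$. On any compact subset $Q$ of its domain, each of $\Psi_x$ and $\Psi_x^{-1}$ is Lipschitz and takes values in a compact subset of its target. The Lipschitz constant and this compact set depend only on $Q$, $g$ and $B_3$.
\end{proposition}

\subsection{Gravitational case}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:map} in case \eqref{grav}}]
The reversed flight $Y(\tau)=X_{-\tau}(x,v)$ solves $\ddot Y=-\nabla\Phi(Y)$ with $Y(0)=x$ and $\dot Y(0)=-v$. Write $s=\tb$ and $y=\xb$. Then $|v_3|$ is comparable to $s$ by \eqref{parabola}, and the horizontal part of $y-x+sv$ has length at most $gs^2/4$. This gives the assertion on compact sets, once the inverse is known to exist.

\textbf{Step 1. A contraction.} Fix $s>0$. For a path $D$ on $[0,s]$ put $\|D\|=\sup_{0<\tau\le s}|D(\tau)|/\tau$. Let $\mathcal P_s$ be the complete metric space of continuous paths $Y:[0,s]\to\R^3$ with $\|Y-x\|<\infty$ and $Y_3(\tau)\ge\frac g4\tau(s-\tau)$. Define
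\[
\mathcal GY(\tau)=\int_0^sG(\tau,\sigma)\,\nabla\Phi(Y(\sigma))\dd\sigma,\qquad G(\tau,\sigma)=\frac{\min(\tau,\sigma)\,(s-\max(\tau,\sigma))}{s}.
\]
A path $Y\in\mathcal P_s$ solves $\ddot Y=-\nabla\Phi(Y)$ if and only if
\begin{equation}\label{twopoint}
Y(\tau)=x+\frac\tau s\,(Y(s)-x)+\mathcal GY(\tau).
\end{equation}
We have $0\le G(\tau,\sigma)\le\tau(s-\sigma)/s$, and $re^{-cr}\le1/(ec)$ for $r,c>0$. Hence \eqref{grav} gives, for $Y,\tilde Y\in\mathcal P_s$,
\begin{equation}\label{contraction}
\|\mathcal GY-\mathcal G\tilde Y\|\le\|Y-\tilde Y\|\int_0^s\frac{\sigma(s-\sigma)}{s}\,\varrho_2\,e^{-\frac{g\varrho_1}{4}\sigma(s-\sigma)}\dd\sigma
\le\frac{4\varrho_2}{e\,g\varrho_1}\|Y-\tilde Y\|\le\frac13\|Y-\tilde Y\| .
\end{equation}

\textbf{Step 2. Surjectivity.} Let $y\in\R^2\times\{0\}$. Since $\nabla\Phi$ is bounded, $\p_3\Phi\ge g/2$ and $\int_0^sG\dd\sigma=\tau(s-\tau)/2$, the map $Y\mapsto x+\frac\tau s(y-x)+\mathcal GY$ sends $\mathcal P_s$ into itself. By \eqref{contraction} it has a fixed point. This is a reversed flight of duration $s$ from $x$ to $y$.

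\textbf{Step 3. Injectivity and Lipschitz bounds.} Let $v,\tilde v\in\mathcal U$ have reversed flights $Y,\tilde Y$, with durations $s\le\tilde s$ and endpoints $y,\tilde y$. By \eqref{parabola}, both restrictions to $[0,s]$ lie in $\mathcal P_s$. Put $D=Y-\tilde Y$ and $\ell(\tau)=\tau D(s)/s$. From \eqref{twopoint} and \eqref{contraction} we get $\|D-\ell\|\le\frac13\|D\|$, and so $\|D-\ell\|\le\frac12\|\ell\|=|D(s)|/2s$. Letting $\tau\to0$ yields
\[
\tfrac12|D(s)|\le s\,|v-\tilde v|\le\tfrac32|D(s)| .
\]
Next, $D(s)=y-\tilde Y(s)$, and the speed of $\tilde Y$ is at most $|\tilde v|$ because $\Phi\ge0$. With \eqref{parabola} this gives
\[
|D(s)|\ge\tilde Y_3(s)\ge\frac g4\,s\,(\tilde s-s),\qquad |D(s)-(y-\tilde y)|\le|\tilde v|\,(\tilde s-s).
\]
Therefore, if $1/N\le s\le N$ and $|\tilde v|\le N$, the three quantities $|v-\tilde v|$, $|D(s)|$ and $|s-\tilde s|+|y-\tilde y|$ are comparable, with constants depending only on $g$ and $N$.
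\end{proof}

\subsection{With Magnetic field}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:map} in case \eqref{mag}}]
Identify $\R^2$ with $\mathbb C$. The vertical motion is a free fall, and the horizontal velocity at time $\tau$ is $e^{-iB_3\tau}(v_1+iv_2)$. Thus
\[
\Psi_x(v)=\Big(s,\ \frac{1-e^{iB_3s}}{iB_3}\,(v_1+iv_2)\Big),\qquad s=-\frac{2v_3}{g}.
\]
This is a diffeomorphism from $\mathcal U$ onto $\mathcal T\times\R^2$, and it does not depend on $x$.
\end{proof}

\section{Pointwise control of the Outgoing Flux}

From now on the two fields are treated together. This section bounds the flux that one flight produces at a point of the wall.

Fix $x\in\p\Om$. By Proposition \ref{prop:map}, $\Psi_x^{-1}$ maps null sets to null sets. So there is a density $k(x,\cdot,\cdot)\ge0$ such that
\begin{equation}\label{kformula}
\int_{v_3<0}\mu_\Theta(\xb,\vb)\,u(\tb,\xb)\,|v_3|\dd v=\int_0^\infty\!\!\int_{\p\Om}k(x,s,y)\,u(s,y)\dd y\dd s
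\end{equation}
for every Borel function $u$ that is nonnegative or bounded. The left side is Borel in $x$, and we use $k$ only for one $x$ at a time. When $u=u(y)$ does not depend on $s$, we denote \eqref{kformula} by $Ku(x)$.

\begin{proposition}\label{prop:kernel}
\begin{enumerate}
\item[(i)] For each compact set $I\subset\mathcal T$ there is $c_I\in(0,1)$, depending only on $I,a,b,g,B_3$, such that $k(x,\cdot,\cdot)\ge c_I$ almost everywhere on $I\times\p\Om$, for every $x$.
\item[(ii)] There is $C_0\lesssim1$ such that every Borel function $u\ge0$ on $\p\Om$ satisfies
\begin{equation}\label{Kbounds}
\int_{\p\Om}Ku=\int_{\p\Om}u,\qquad \sup Ku\le\frac12\sup u+C_0\int_{\p\Om}u .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We use that an $L$-Lipschitz map of $\R^3$ multiplies volumes by at most $L^3$.

(i) Let $W\subset I\times\p\Om$ be a Borel set. Representing $y-x$ in $[0,1)^2$, we regard $W$ as a subset of $I\times[0,1]^2$. Then $\Psi_x^{-1}W$ lies in a compact set $Q\subset\mathcal U$ independent of $x$ and $W$. On $Q$ the map $\Psi_x$ is $L$-Lipschitz, and $\mu_\Theta(\xb,\vb)|v_3|\ge c>0$ by \eqref{basic}, with $L$ and $c$ independent of $x$. Hence
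\[
\iint_Wk\dd y\dd s\ge c\,|\Psi_x^{-1}W|\ge c\,L^{-3}|W| .
\]

(ii) The identity is \eqref{cov2} with $\chi=\mu_\Theta u$. For the inequality, choose a compact set $Q\subset\mathcal U$ so large that
\[
\frac1{2\pi a^2}\int_{\{v_3<0\}\setminus Q}e^{-|v|^2/2b}|v_3|\dd v\le\frac12 .
\]
By \eqref{basic}, the velocities outside $Q$ contribute at most $\frac12\sup u$ to $Ku(x)$. The set $\Psi_xQ$ lies in a compact set $Q'\subset\mathcal T\times\R^2$, on which $\Psi_x^{-1}$ is Lipschitz, both uniformly in $x$. As $u$ is periodic, the remaining velocities contribute
\[
\lesssim\int_Qu(\xb)\dd v\lesssim\int_{Q'}u(x+\xi)\dd s\dd\xi\lesssim\int_{\p\Om}u .\qedhere
\]
\end{proof}

\section{The existence of the steady state}

Theorem \ref{thm:steady} reduces to finding the fixed points of $K$, which acts on $L^1(\p\Om)$ by \eqref{Kbounds}.

\begin{proposition}\label{prop:J}
There is a Borel function $\J$ on $\p\Om$ with $K\J=\J$ everywhere, $\int_{\p\Om}\J=1$ and $1\lesssim\J\lesssim1$. Every fixed point of $K$ in $L^1(\p\Om)$ is a multiple of $\J$.
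\end{proposition}

\begin{proof}
Proposition \ref{prop:kernel}(i), for one fixed interval $I$, gives $\alpha\in(0,1)$ such that $Ku\ge\alpha\int u$ for all $u\ge0$. So the operator $Ru=Ku-\alpha\int u$ preserves positivity, and $\int Ru=(1-\alpha)\int u$. Consequently $\|Ru\|_{L^1}\le(1-\alpha)\|u\|_{L^1}$.

Let $J_0=0$ and $J_{n+1}=\alpha+RJ_n$. This sequence increases, and $\int J_n=1-(1-\alpha)^n$. By \eqref{Kbounds},
\[
\sup J_{n+1}\le\alpha+\tfrac12\sup J_n+C_0 .
\]
Thus $J_n$ converges pointwise to a function $\J$ with $\alpha\le\J\le2(\alpha+C_0)$ and $\int\J=1$. In the limit, $\J=\alpha+R\J=K\J$.

If $u\in L^1$ and $Ku=u$, then $w=u-\J\int u$ is a fixed point with zero integral. Hence $w=Rw$, and so $w=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:steady}}]
A stationary solution with outgoing flux $u$ equals $\mu_\Theta(\xb,\vb)u(\xb)$. By \eqref{Sformula} and \eqref{Sbound}, a function of this form is integrable exactly when $u\in L^1(\p\Om)$. Its outgoing flux is $Ku$, so it satisfies \eqref{bc} exactly when $Ku=u$. By Proposition \ref{prop:J} and \eqref{Sformula}, the only stationary solution of mass $\mathfrak m$ is
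\begin{equation}\label{Fs}
F_s=\frac{\mathfrak m}{M}\,\mu_\Theta(\xb,\vb)\,\J(\xb),\qquad M:=\int_0^\infty\!\!\int_{\p\Om}S(s,y)\,\J(y)\dd y\dd s .
\end{equation}
We have $1\lesssim M\lesssim1$ by \eqref{Sbound}, and \eqref{est:steady} follows from \eqref{basic}.
\end{proof}

\section{Weighted \texorpdfstring{$L^\infty$}{L-infinity}-Estimates}

We now show that the two relations \eqref{intro1} and \eqref{intro2} force the flux to decay.

\begin{proposition}\label{prop:flux}
There is $\Lambda\in(0,1)$, depending only on $a,b,g,B_3$, with the following property. Let $j$ be a Borel function on $[0,\infty)\times\p\Om$, bounded on bounded time intervals. Suppose that for some $A'\ge0$ and all $t,x$,
\begin{align}
\Big|j(t,x)-\int_0^t\!\!\int_{\p\Om}k(x,s,y)\,j(t-s,y)\dd y\dd s\Big|&\le A'e^{-\Lambda t},\label{hyp1}\\
\Big|\int_0^t\!\!\int_{\p\Om}S(s,y)\,j(t-s,y)\dd y\dd s\Big|&\le A'e^{-\Lambda t}.\label{hyp2}
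\end{align}
Then $|j(t,x)|\lesssim A'e^{-\Lambda t}$ for all $t,x$.
\end{proposition}

The proof rests on the following inequality.

\begin{lemma}\label{lem:key}
There are $\e,\Lambda,\eta\in(0,1)$, depending only on $a,b,g,B_3$, such that for every $x\in\p\Om$,
\begin{equation}\label{key}
\int_0^\infty\!\!\int_{\p\Om}e^{\Lambda s}\,|k(x,s,y)-\e S(s,y)|\,\J(y)\dd y\dd s\le(1-\eta)\,\J(x).
\end{equation}
\end{lemma}

\begin{proof}
Double integrals are taken in $(s,y)$ over $(0,\infty)\times\p\Om$. The set $\mathcal T$ is open and has full measure in $(0,\infty)$. By \eqref{Sbound}, and since $\J\lesssim1\lesssim M$, there is a compact set $I\subset\mathcal T$, depending only on $a,b,g,B_3$, with
\[
\iint\one_{s\notin I}\,S\J\le\frac M4 .
\]
Take $\e=c_I$ from Proposition \ref{prop:kernel}. Since $S\le1$, we have $k\ge\e S$ for $s\in I$. Therefore
\[
|k-\e S|\le k-\e S+2\e S\,\one_{s\notin I}.
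\]
We multiply by $\J(y)$ and integrate. As $\iint k\J=\J(x)$ and $\iint S\J=M$,
\[
\iint|k-\e S|\,\J\le\J(x)-\e M+\frac{\e M}{2}=\J(x)-\frac{\e M}{2}.
\]
By \eqref{basic}, \eqref{kformula} and \eqref{Sbound}, there is $C_1\lesssim1$ with $\iint e^s(k+\e S)\J\le C_1$ for all $x$; in particular $C_1\ge\e M$. Put $\Lambda=\e M/(4C_1)\le\frac14$. Convexity gives $e^{\Lambda s}\le1+\Lambda e^s$, so the left side of \eqref{key} is at most
\[
\J(x)-\frac{\e M}{2}+\Lambda C_1=\J(x)-\frac{\e M}{4}.
\]
Since $\J\lesssim1\lesssim M$, this proves \eqref{key}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:flux}}]
Combining \eqref{hyp1} with $\e$ times \eqref{hyp2}, we get
\[
|j(t,x)|\le\int_0^t\!\!\int_{\p\Om}|k(x,s,y)-\e S(s,y)|\,|j(t-s,y)|\dd y\dd s+2A'e^{-\Lambda t}.
\]
The number $N_T=\sup\{e^{\Lambda t}|j(t,x)|/\J(x):\ 0\le t\le T,\ x\in\p\Om\}$ is finite, and \eqref{key} gives
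\[
N_T\le(1-\eta)N_T+\frac{2A'}{\inf\J}.
\]
Hence $N_T\lesssim A'$, uniformly in $T$.
\end{proof}

\section{Estimates on Exponential Moments}

It remains to construct $f$ from its flux and to check \eqref{hyp1} and \eqref{hyp2}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:decay}}]
Let $\Lambda$ be as in Proposition \ref{prop:flux}. Choose a Borel representative of $f_0$ with $|f_0|\le Ae^{-2\theta'E}$ everywhere on $\bar\Om\times\R^3$. By \eqref{basic},
\begin{equation}\label{absorb}
e^{\Lambda\tb}\lesssim_\kappa e^{\kappa E}\qquad\text{for every }\kappa>0 .
\end{equation}

\textbf{Step 1. Construction.} The particles that have not yet met the wall are described by
\[
f^{\rm in}(t,z)=\one_{t<\tb(z)}\,f_0(Z_{-t}z).
\]
Conservation of $E$ and \eqref{absorb} give
\begin{equation}\label{fin}
|f^{\rm in}|\le A\,e^{-2\theta'E}\,\one_{t<\tb}\le A\,e^{-\Lambda t}e^{\Lambda\tb-2\theta'E}\lesssim_{\theta'}A\,e^{-\Lambda t}e^{-\theta'E}.
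\end{equation}
We look for the solution in the form
\begin{equation}\label{rep}
f=f^{\rm in}+\one_{t\ge\tb}\,\mu_\Theta(\xb,\vb)\,j(t-\tb,\xb).
\end{equation}
This function is constant along flights, equals $f_0$ at $t=0$, and equals $\mu_\Theta j$ on $\gamma_-$. By \eqref{kformula}, it satisfies \eqref{bc} provided that
\begin{equation}\label{renewal}
j(t,x)=\int_0^t\!\!\int_{\p\Om}k(x,s,y)\,j(t-s,y)\dd y\dd s+\int_{v_3<0}f^{\rm in}(t,x,v)|v_3|\dd v .
\end{equation}
By \eqref{parabola} and \eqref{basic}, for $\lambda$ large and all $x$,
\[
\int_0^\infty\!\!\int_{\p\Om}e^{-\lambda s}k\dd y\dd s\le\frac1{2\pi a^2}\int_{v_3<0}e^{-\frac{4\lambda|v_3|}{3g}}e^{-\frac{|v|^2}{2b}}|v_3|\dd v\le\frac12 .
\]
So the right side of \eqref{renewal} is a contraction on Borel functions with the norm $\sup_{t,x}e^{-\lambda t}|j|$. Its fixed point $j$ is bounded on bounded time intervals. Then $f(t)\in L^1$ for each $t$, and $f$ is a solution. Lemma \ref{lem:mass} gives uniqueness, $\iint f(t)=0$, and $F_s+f\ge0$ when $F_0\ge0$.

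\textbf{Step 2. Decay of the flux.} Integrating \eqref{rep} with \eqref{Sformula}, we find
\begin{equation}\label{zeromass}
0=\int_0^t\!\!\int_{\p\Om}S(s,y)\,j(t-s,y)\dd y\dd s+\iint_{\Om\times\R^3}f^{\rm in}(t)\dd x\dd v .
\end{equation}
Recall that $E\ge(|v|^2+gx_3)/2$. By \eqref{fin}, the last terms of \eqref{renewal} and \eqref{zeromass} are both $\lesssim_{\theta'}Ae^{-\Lambda t}$ in absolute value. Thus \eqref{hyp1} and \eqref{hyp2} hold with $A'\lesssim_{\theta'}A$, and Proposition \ref{prop:flux} gives
\[
|j(t,x)|\lesssim_{\theta'}A\,e^{-\Lambda t}.
\]

\textbf{Step 3. Decay in the interior.} Insert this bound in \eqref{rep}, and use \eqref{basic} together with $2\theta'\le1/b$. For all $t\ge0$ and $(x,v)\in\bar\Om\times\R^3$,
\[
|f(t,x,v)|\lesssim_{\theta'}A\,e^{-2\theta'E}\min\big\{1,\ e^{-\Lambda(t-\tb)}\big\}.
\]
The first term of the minimum gives \eqref{est:bounded}. The second, with \eqref{absorb} for $\kappa=\theta'-\theta$, gives
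\[
e^{2\theta E}|f(t,x,v)|\lesssim_{\theta,\theta'}A\,e^{-\Lambda t}e^{-(\theta'-\theta)E}\le A\,e^{-\Lambda t}e^{-(\theta'-\theta)|v|^2/2}.
\]
Taking the supremum, or integrating in $v$, we obtain \eqref{est:decay}.
\end{proof}

\end{document}
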